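\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Expansions of all orders]
{Asymptotic expansions of all orders for competition-diffusion systems with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K57, 35B25; Secondary 35C20, 35B08}
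\keywords{Singular perturbation, generation of interface, matched asymptotic expansion, competition-diffusion, eternal solution}

\begin{abstract}
We study the sharp interface limit $\ep\to0$ of a bistable Lotka--Volterra competition-diffusion system with initial data independent of $\ep$. For such data only the principal term of the formal expansion had been justified, with an error $o(1)$ and up to an unknown bounded shift. For smooth data we justify the expansion to every order, for the solution and for its interface, from a time of order $\ep^2|\log\ep|$ on. The shift converges to the solution of a linear parabolic equation whose initial value is a universal constant. The next correction of the interface is of order $\ep^2|\log\ep|^2$, and we compute its coefficient. For $C^{1,\varkappa}$ data the principal term with the same shift has an error $O(\ep^{\varkappa}|\log\ep|^{1+\varkappa})$, which is optimal when $\varkappa=1$. For Lipschitz data the shift can be unbounded.

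The proof follows the birth of the layer by means of an eternal solution that connects the saddle point of the kinetics to the standing wave.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega\subset\R^N$ be a smooth bounded domain. This paper describes, for small $\ep>0$, the solution $w^\ep=(u^\ep,v^\ep)$ of
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
w_t=D\,\nabla\cdot(k(x)\nabla w)+\ep^{-2}h(x)F(w),&x\in\Omega,\ t>0,\\[3pt]
\partial w/\partial\nu=0,&x\in\partial\Omega,\ t>0,\\[3pt]
w(x,0)=w_0(x),&x\in\Omega.
\end{array}\right.
\end{equation}
Here $k,h\in C^\infty(\overline\Omega)$ are positive, $D={\rm diag}(D_1,D_2)$,
\[
F(u,v)=\big((R_1-a_1u-b_1v)u,\ (R_2-a_2u-b_2v)v\big),
\]
and all the constants are positive.

For the scalar Allen--Cahn equation, the known results fall into two groups. If the initial datum depends on $\ep$ and already has the shape of a developed layer, expansions of high order can be justified. This goes back to de Mottoni and Schatzman \cite{MS}; see \cite{FLS,AFLM} for recent error estimates with prepared data. If the datum is fixed, the layer must first be generated, and much less is known. Chen \cite{C} located it up to $O(\ep|\log\ep|)$, and Alfaro, Hilhorst and Matano \cite{AHM} up to $O(\ep)$. Alfaro and Matano \cite{AM} identified its profile up to an error $o(1)$ and an undetermined shift, and noted that the validity of the higher order terms is unknown. A stochastic version of their result is in \cite{AAKM}, and uniform $C^{2,\alpha}$ bounds for scalar layers are in \cite{NW}.

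For competition-diffusion systems, the motion of interfaces was studied by Ei and Yanagida \cite{EY}. Hilhorst, Karali, Matano and Nakashima \cite{HKMN} treated generation and motion for \eqref{eq:main}, with an error $O(\ep)$. The work closest to ours is that of Mori \cite{M}, who showed that the interface converges in $C^1$ and that $w^\ep$ is within $o(1)$ of the standing wave, shifted by an unknown amount $O(\ep)$. We know of no finer result for fixed data, even in the scalar case. Here we determine the shift and all the later terms.

We work under the strong competition condition $a_1/a_2<R_1/R_2<b_1/b_2$. Then $\dot w=F(w)$ has two sinks
\[
e_-=(R_1/a_1,0),\qquad e_+=(0,R_2/b_2)
\]
and a saddle $e_*$ in the open quadrant. The set $[0,\infty)^2\setminus\{0\}$ is the disjoint union of the basins $\Delta_\pm$ of $e_\pm$ and the stable manifold $S$ of $e_*$. There is a smooth function $H$ on the open quadrant with $S=\{H=0\}$ and $H_u<0<H_v$; see \cite[Remark 1.1]{M}. We use the maximum norm on $\R^2$ and the competitive order
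\[
(u,v)\preceq(u',v')\iff u\geq u',\ v\leq v',
\]
writing $\ll$ when both inequalities are strict. With $\iota:=(-1,1)$, the bound $|w|\le\delta$ means $-\delta\iota\preceq w\preceq\delta\iota$.

The Jacobian $A_*:=F'(e_*)$ has negative entries and negative determinant. Its eigenvalues are therefore $\mu$ and $-\beta\mu$, with $\mu>0$ and $\beta>1$. Let $\varphi,\varphi^*\gg0$ be right and left eigenvectors for $\mu$ with $\varphi^*\cdot\varphi=1$, and put
\[
D_*:=\varphi^*\cdot D\varphi>0,\qquad
\cI:=\{i+j\beta\mid i,j=0,1,2,\dots\}.
\]
The index $\alpha$ will run over the discrete set $\cI$.

\medskip\noindent
{\bf Assumption 1.} There is a standing wave $\Phi$:
\[
D\Phi''+F(\Phi)=0,\qquad \Phi(\pm\infty)=e_\pm,\qquad\Phi'\gg0.
\]

This says that the monotone traveling wave of Kan-on \cite{K} has speed zero. We normalize it by $\Phi(0)\in S$. It approaches $e_\pm$ exponentially. The following facts about $\cL:=D\partial_z^2+F'(\Phi)$ are known; see \cite{KF} and \cite[Chapters 4 and 5]{VVV}.
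\begin{itemize}
\item[(S)] On the space of bounded uniformly continuous functions, $0$ is an algebraically simple eigenvalue of $\cL$, and the rest of the spectrum lies in a half plane ${\rm Re}\,\lambda\le-3\gamma<0$. The adjoint kernel is spanned by an exponentially decaying function $\Psi\gg0$.
\end{itemize}
With $\br{\cdot,\cdot}$ the $L^2(\R)$ pairing, we normalize $\br{\Phi',\Psi}=1$ and set
\[
\overline D:=\br{D\Phi',\Psi}>0,\qquad K:=\sqrt{h/k}.
\]
The limit interface has outward normal ${\bf n}$ and normal velocity
\begin{equation}\label{eq:law}
\mathcal V=-\overline D\Big(k\,{\rm div}\,{\bf n}+\partial_{\bf n}k+\frac kK\,\partial_{\bf n}K\Big).
\end{equation}
We rederive this law in Lemma \ref{lm:inner}. In \cite{M} it appears without the factor $\overline D$, which can be absorbed into $k$.

\medskip\noindent
{\bf Assumption 2.} The datum $w_0:\overline\Omega\to[0,\infty)^2\setminus\{0\}$ is Lipschitz continuous, and $\Gamma_0:=w_0^{-1}(S)$ is a smooth closed hypersurface in $\Omega$. Moreover $w_0\in\Delta_-$ inside $\Gamma_0$, $w_0\in\Delta_+$ outside $\Gamma_0$, and ${\rm dist}(w_0(x),S)\ge A_0\,{\rm dist}(x,\Gamma_0)$ for some $A_0>0$.

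\medskip\noindent
{\bf Assumption 3.} Equation \eqref{eq:law} has a smooth solution $\Gamma(t)\subset\Omega$, $0\le t\le T$, with $\Gamma(0)=\Gamma_0$.

\medskip
Let $\rho(x,t)$ be the signed distance to $\Gamma(t)$ in the metric $K^2|dx|^2$, positive outside. Near $\Gamma(t)$ we have $|\nabla\rho|=K$ and $\rho=Kd+O(d^2)$, where $d$ is the Euclidean signed distance. We identify $\Gamma(t)$ with $\Gamma_0$ by a smooth family of diffeomorphisms starting from the identity, and let $p(x,t)\in\Gamma_0$ label the point of $\Gamma(t)$ nearest to $x$ in this metric. Then $(p,\rho)$ are smooth coordinates on a tube $\{|\rho|\le4r_0\}\subset\Omega$.

By an \emph{inner expansion} we mean a formal solution of the differential equation in \eqref{eq:main} of the form $U(p,\rho/\ep-\theta,t)$, where
\[
U=\Phi(\xi)+\sum_{\alpha>0}\ep^\alpha U_\alpha(p,\xi,t),\qquad
\theta=\sum_{\alpha\ge0}\ep^\alpha\theta_\alpha(p,t).
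\]
The coefficients are smooth, every derivative of $U_\alpha$ decays exponentially in $\xi$, and $\br{U_\alpha,\Psi}=0$. We allow the coefficients to be polynomials in
\[
L:=|\log\ep|,
\]
which is treated as an independent parameter in formal computations. An inner expansion is determined by the functions $\theta_\alpha(\cdot,0)$, and formal arguments near the developed layer leave these free. Each $\theta_\alpha$ solves a linear parabolic equation $\cP\theta_\alpha=f_\alpha$ on $\Gamma_0\times[0,T]$, where
\begin{equation}\label{eq:P}
\cP\psi:=\Big[(\partial_t-\overline D\,\nabla\cdot k\nabla)\,\psi(p(x,t),t)
-\psi\,\partial_\rho\big(\rho_t-\overline D\,\nabla\cdot(k\nabla\rho)\big)\Big]_{\rho=0}.
\end{equation}
The first source term $f_0$ is given in \eqref{eq:f0} and depends only on the system and on $\Gamma(t)$.

We denote by $\cU^\ep_n(x,t)$ the function obtained by keeping the terms with $\alpha\le n$ in both $U$ and $\theta$. It is joined to the constants $e_\pm$ by a fixed cut-off function of $\rho$ in $r_0\le\pm\rho\le2r_0$, and so is defined on $\overline\Omega\times[0,T]$. Finally, put
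\[
t^\ep:=\ep^2L,\qquad\Gamma^\ep(t):=\{x\mid w^\ep(x,t)\in S\},
\]
and let $d^\ep$ be the Euclidean signed distance to $\Gamma^\ep(t)$, positive where $w^\ep\in\Delta_+$. Our main result is the following.

\begin{theorem}\label{th:main}
Let Assumptions 1, 2 and 3 hold and let $w_0\in C^\infty(\overline\Omega)$. There is an inner expansion with the following properties. For all integers $n\ge1$ and $l\ge0$ there are $M,C>0$ such that {\rm(i)--(iii)} hold for all small $\ep$, all $x\in\overline\Omega$ and all $t\in[Mt^\ep,T]$.
\begin{enumerate}
\item[(i)] $\Gamma^\ep(t)$ is a smooth graph $\{\rho=\ep\eta^\ep(p,t)\}$, and
\[
\Big\|\eta^\ep-\sum_{\alpha\le n}\ep^\alpha\eta_\alpha\Big\|_{C^l(\Gamma_0\times[Mt^\ep,T])}\le C\ep^n.
\]
The $\eta_\alpha$ are polynomials in $L$ with smooth coefficients, $\eta_0=\theta_0$, and $\eta_1-\theta_1$ is independent of $L$.
\item[(ii)] $\big|w^\ep-\Phi(K(x)d^\ep/\ep)\big|\le C\ep$.
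\item[(iii)] $\big|(\ep\nabla)^i(\ep^2\partial_t)^j(w^\ep-\cU_n^\ep)\big|\le C\ep^n$ for $i+j\le l$.
\item[(iv)] The leading shift is the solution of
\begin{equation}\label{eq:theta0}
\cP\theta_0=f_0,\qquad\theta_0(\cdot,0)=z_*,
\end{equation}
where the constant $z_*$, defined in Theorem \ref{th:eternal}, depends only on $D$ and $F$. The next one is $\theta_1=L^2\theta_{12}+L\theta_{11}+\theta_{10}$, with
\begin{equation}\label{eq:theta1}
\cP\theta_{12}=0,\qquad\theta_{12}(\cdot,0)=-\frac{D_*}{\mu K}\,\partial_{\bf n}\log h.
\end{equation}
\end{enumerate}
\end{theorem}

Statements (i)--(iii) sharpen the three statements of the main theorem of \cite{M}, and (iv) identifies the shift left open there. In particular, $\Gamma^\ep(t)$ converges to $\Gamma(t)$ at the rate $\ep$ in every $C^l$ norm. Up to $O(\ep^2L^2)$, its position depends on $w_0$ only through $\Gamma_0$. The principal term needs very little smoothness.

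\begin{theorem}\label{th:rough}
Let Assumptions 1, 2 and 3 hold and let $w_0\in C^{1,\varkappa}(\overline\Omega)$, $0<\varkappa\le1$. Define $\theta_0$ by \eqref{eq:theta0}, so that $\cU^\ep_0=\Phi(\rho/\ep-\theta_0)$ near $\Gamma(t)$. There are $M,C>0$ such that, for small $\ep$ and $t\in[Mt^\ep,T]$, the set $\Gamma^\ep(t)$ is a smooth graph $\{\rho=\ep\eta^\ep\}$ and
\[
|w^\ep-\cU_0^\ep|+\big|w^\ep-\Phi(Kd^\ep/\ep)\big|+|\eta^\ep-\theta_0|+\ep|\nabla_p\eta^\ep|
\le C\ep^\varkappa L^{1+\varkappa}.
\]
\end{theorem}

By \eqref{eq:theta1}, the bound for $\varkappa=1$ is attained by every smooth datum if $\partial_{\bf n}h\not\equiv0$ on $\Gamma_0$. Logarithms also occur when $h$ is constant; see Remark \ref{rm:log}. We do not decide whether the terms with noninteger $\alpha$ can be nonzero.

In \cite{M} the data are only required to be continuous. The next result shows that the boundedness of the shift asserted there needs more than this, and that Theorem \ref{th:rough} does not extend to Lipschitz data.

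\begin{proposition}\label{pr:lip}
Let Assumptions 1 and 3 hold. There is a datum satisfying Assumption 2, with the given $\Gamma_0$, such that for every $M>0$
\[
\inf\{|w^\ep(x,t)-e_+|\mid x\in\Gamma(t),\ Mt^\ep\le t\le T\}\to0\quad\text{as }\ep\to0.
\]
\end{proposition}

The proofs in \cite{AM,M} rest on compactness and a Liouville theorem, which give neither a rate nor the shift. We instead follow the solution near $\Gamma_0$ through three stages. It first slides along $S$ towards $e_*$. It then leaves $e_*$ along an eternal solution of the one-dimensional system. Finally it moves as a developed layer. We match expansions for the three stages to all orders, in the manner of Il'in \cite{I}. The first two stages last only a time $O(t^\ep)$, so a crude Gronwall estimate loses a fixed power of $\ep$, and we recover it by taking more terms. This device is familiar from Grenier's work on instability \cite{G}. For the third stage we use barriers of the type introduced by Fife and McLeod \cite{FM}, with time factors as in \cite{AHM}.

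Section \ref{sc:eternal} states the results on the eternal solution. Section \ref{sc:proof} deduces the results above from five lemmas and then proves the lemmas. Section \ref{sc:proof-eternal} contains the proofs for Section \ref{sc:eternal}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An eternal solution issuing from the saddle point}\label{sc:eternal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Replacing $(D,F,k,h)$ by $(D/\mu,F/\mu,\mu k,\mu h)$ changes neither \eqref{eq:main} nor $K$, $\Phi$, $\Psi$, $\cP$ and $D_*/\mu$. \emph{From now on we assume $\mu=1$.} We write $\br z=\sqrt{1+|z|^2}$, and define the symmetric bilinear map $\cQ$ by
\[
F(w+y)=F(w)+F'(w)y+\cQ(y,y).
\]

Let $f(p,z,s)$ be smooth on $\Gamma_0\times\R\times\R$. In the following definitions ``each derivative'' includes $f$ itself, and $q$ may depend on the derivative and on $J$.
\begin{itemize}
\item $f$ is \emph{tempered} if each derivative is $O(\br z^q)$, locally uniformly in $s$.
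\item A tempered $f$ is \emph{transient} if each derivative is $O(e^{-\gamma s}\br s^q\br z^q)$ for $s\ge0$.
\item Let $P_j$ be polynomials in $(z,s)$ with coefficients smooth in $p$. For a tempered $f$ we write $f\sim\sum_{j\ge0}e^{(j-\alpha)s}P_j$ if, for every $J$, each derivative of $f-\sum_{j\le J}e^{(j-\alpha)s}P_j$ is $O(e^{(J-\alpha)s}\br z^q)$ for $s\le0$.
\end{itemize}
Since $\partial_s-D\partial_z^2$ is nilpotent on polynomials of bounded degree, a finite Neumann series gives the following.
\begin{itemize}
\item[(P)] If $\lambda\notin\{1,-\beta\}$, the operator $\lambda-A_*+\partial_s-D\partial_z^2$ is invertible on polynomials in $(z,s)$. Its inverse raises neither the degree in $z$ nor the degree in $s$.
\end{itemize}

\subsection{Statement for the nonlinear system}
Consider
\begin{equation}\label{eq:1d}
W_s=DW_{zz}+F(W),\qquad(z,s)\in\R^2.
\end{equation}
It has the formal solution $\sum_{j\ge0}e^{js}Q_j(z)$, where $Q_0=e_*$, $Q_1=z\varphi$ and
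\begin{equation}\label{eq:Q}
(j-A_*-D\partial_z^2)Q_j=\sum_{0<i<j}\cQ(Q_i,Q_{j-i})\qquad(j\ge2).
\end{equation}
By (P), this determines polynomials $Q_j$ of degree at most $j$.

\begin{theorem}[the eternal solution]\label{th:eternal}
Equation \eqref{eq:1d} has a unique solution with $e_-\preceq W\preceq e_+$ and $W\sim\sum e^{js}Q_j$. There is $z_*\in\R$ such that $W-\Phi(z-z_*)$ is transient.
\end{theorem}

\subsection{Statements for the linearized systems}
For smooth functions $b$ and $c>0$ on $\Gamma_0$, put
\begin{equation}\label{eq:W0}
W_0:=W(z-b(p),s+\log c(p)),\qquad\cM:=\partial_s-D\partial_z^2-F'(W_0).
\end{equation}

\begin{theorem}[linearization at the eternal solution]\label{th:linear}\
\begin{enumerate}
\item[(a)] Let $g\sim\hat g$, and let $\hat y$ be a formal solution of $\cM\hat y=\hat g$, with $W_0$ replaced by its expansion. Here $\hat g$ and $\hat y$ are series of the form $\sum_{j\ge0}e^{(j-\alpha)s}P_j$. Then $\cM y=g$ has a unique tempered solution with $y\sim\hat y$.
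\item[(b)] If $y$ is tempered and $\cM y$ is transient, there is a unique $a\in C^\infty(\Gamma_0)$ such that $y-a(p)\Phi'(z-z_*-b(p))$ is transient.
\end{enumerate}
\end{theorem}

\begin{lemma}[linearization at the standing wave]\label{lm:wave}\
\begin{enumerate}
\item[(a)] Suppose that every derivative of $g$ decays exponentially and $\br{g,\Psi}=0$. Then $\cL U=g$ has a unique solution with the same two properties. Smooth dependence on parameters is preserved.
\item[(b)] There are $C_0>0$ and a smooth function $\chi\succeq\iota$, equal to constants $\chi_\pm$ for $\pm z\ge1$, such that
\[
-F'(e_\pm)\chi_\pm\succeq2\iota,\qquad C_0\Phi'-\cL\chi\succeq\iota\ \text{ on }\R.
\]
\end{enumerate}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sc:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $\ep$ is small and constants do not depend on it. Put
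\[
\cN[w]:=\ep^2h^{-1}\big(w_t-D\nabla\cdot(k\nabla w)\big)-F(w).
\]
Solutions of \eqref{eq:main} with bounded nonnegative data are nonnegative and bounded uniformly in $\ep$. For $w=(u,v)$ and any $\tilde w$ we can write
\begin{equation}\label{eq:coop}
F(\tilde w)-F(w)=A(\tilde w-w),\qquad A_{12}=-b_1u,\quad A_{21}=-a_2v.
\end{equation}
Hence the comparison principle for $\preceq$ holds as soon as \emph{one} of the two functions compared has nonnegative components.

We need $\cN$ in two systems of coordinates. Let $z=\rho/\ep$. Since $k|\nabla\rho|^2=h$ and $p$ is constant along the gradient lines of $\rho$, a function $w(p,z,t)$ satisfies
\begin{equation}\label{eq:slow}
\cN[w]=-Dw_{zz}-F(w)+\ep Bw_z+\ep^2\cT w,
\end{equation}
where
\[
B:=h^{-1}\big(\rho_t-D\nabla\cdot(k\nabla\rho)\big),\qquad
\cT\psi:=h^{-1}(\partial_t-D\nabla\cdot k\nabla)\,\psi(p(x,t),t).
\]
The operator $\cT$ differentiates only in $(p,t)$. All coefficients are smooth functions of $(p,\rho,t)$, evaluated at $\rho=\ep z$. We write $B=B^0+\rho B^1+\cdots$ and $\cT=\cT^0+\cdots$ for their Taylor series in $\rho$.

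For small $t$ we may use $h(x)t$ as the time coordinate. With $\sigma:=h(x)t/\ep^2$ we have $\nabla\sigma=\sigma\nabla\log h$, so a function $w(p,z,\sigma)$ satisfies
\begin{equation}\label{eq:fast}
\cN[w]=w_\sigma-Dw_{zz}-F(w)+\ep\big(Bw_z-2(\partial_\rho\log h)\,\sigma Dw_{z\sigma}\big)+\ep^2\cT'w.
\end{equation}
Here $\cT'$ is a second order operator in $\partial_p$ and $\sigma\partial_\sigma$ that annihilates constants. The coefficients are smooth functions of $(p,\ep z,\ep^2\sigma)$. By Taylor expansion, $\cN[w]=0$ becomes
\begin{equation}\label{eq:fastformal}
w_\sigma=Dw_{zz}+F(w)+\sum_{i\ge1}\ep^i\cB_iw.
\end{equation}
The $\cB_i$ are linear differential operators whose coefficients are polynomials in $(z,\sigma)$, of degree less than $i$ in $z$. The first is
\begin{equation}\label{eq:B1}
\cB_1=2h_1\sigma D\partial_z\partial_\sigma-B^0(p,0)\partial_z,\qquad
h_1:=K^{-1}\partial_{\bf n}\log h\big|_{\Gamma_0}.
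\end{equation}

\begin{lemma}[inner expansions]\label{lm:inner}
For any smooth functions $\theta_\alpha(\cdot,0)$, polynomial in $L$, there is a unique inner expansion with these initial values. It satisfies $\cP\theta_\alpha=f_\alpha$, and both $f_\alpha$ and $U_\alpha$ are determined by the $\theta_{\alpha'}$ with $\alpha'<\alpha$. Moreover $(\ep\nabla)^i(\ep^2\partial_t)^j\cN[\cU^\ep_n]=O(\ep^n)$ on $\overline\Omega\times[0,T]$ for all $i,j,n$.
\end{lemma}

\begin{lemma}[local comparison]\label{lm:local}
For each $B_0>0$ there is $\Lambda>0$ with the following property. Let $x_0\in\overline\Omega$, $R\ge1$ and $\delta\ge0$. On $\{x\in\overline\Omega\mid|x-x_0|\le2\ep R\}\times[t_0,t_1]$, let $w^\pm$ be bounded by $B_0$ and satisfy the Neumann condition on $\partial\Omega$, and let one of them have nonnegative components. Suppose that $\cN[w^-]\preceq\cN[w^+]+\delta\iota$, and that $w^-\preceq w^++\delta\iota$ at $t=t_0$. Then
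\[
w^-\preceq w^++\Lambda e^{\Lambda(t-t_0)/\ep^2}(\delta+e^{-R})\iota\qquad\text{for }|x-x_0|\le\ep R.
\]
\end{lemma}

\begin{lemma}[stability of a developed layer]\label{lm:stable}
Fix an inner expansion and $n\ge3$. There is $\delta_0>0$ such that, if $\ep^{n-2}\le\delta\le\delta_0$ and $|w^\ep-\cU_n^\ep|\le\delta$ on $\overline\Omega$ at some time $t_1$, then
\[
|(\ep\nabla)^i(\ep^2\partial_t)^j(w^\ep-\cU_n^\ep)|\le C_{ij}\delta\qquad\text{on }\overline\Omega\times[t_1+\ep^2,T].
\]
The constants $C_{ij}$ do not depend on $\delta$ or $t_1$.
\end{lemma}

\begin{lemma}[generation away from $\Gamma_0$]\label{lm:outer}
Let Assumption 2 hold and let $n\ge1$. For every sufficiently large $M$ there is $C$ such that $|w^\ep(x,Mt^\ep)-e_\pm|\le\ep^n$ whenever $\pm d(x,0)\ge C\ep L$.
\end{lemma}

\begin{lemma}[generation near $\Gamma_0$]\label{lm:gen}
Let $w_0,w_1$ be smooth near $\Gamma_0$, with $w_0\in S$ and $\partial_\rho H(w_0)>0$ on $\Gamma_0$, and put
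\begin{equation}\label{eq:b}
b:=-\frac{\nabla H(w_0)\cdot w_1}{\partial_\rho H(w_0)}\bigg|_{\Gamma_0}.
\end{equation}
Let $w^\ep$ be uniformly bounded nonnegative solutions whose initial values equal $w_0+\ep w_1$ in a fixed neighborhood of $\Gamma_0$. There is an inner expansion, with $\theta_0(\cdot,0)=z_*+b$ and with $\theta_1$ as in Theorem \ref{th:main}\,{\rm(iv)}, such that for each $n\ge1$ and each sufficiently large $M$
\[
|w^\ep-\cU_n^\ep|\le C\ep^n\qquad\text{for }t=Mt^\ep,\ |\rho|\le\ep L^2.
\]
If $(w_0,w_1)$ depends smoothly on a parameter in a compact subset of a Euclidean space, then so does the expansion, and the constants are uniform.
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of {\rm(iii)} and {\rm(iv)}]
Assumption 2 gives $\partial_\rho H(w_0)>0$ on $\Gamma_0$. Take the expansion of Lemma \ref{lm:gen} with $w_1=0$. It satisfies (iv). Where $\pm\rho\ge\ep L^2$, the difference $\cU^\ep_{n+2}-e_\pm$ is smaller than any power of $\ep$. So Lemmas \ref{lm:outer} and \ref{lm:gen} give $|w^\ep-\cU^\ep_{n+2}|\le\ep^n$ on $\overline\Omega$ at $t=Mt^\ep$ if $M$ is large. Apply Lemma \ref{lm:stable} with $\delta=\ep^n$. Since $\cU^\ep_{n+2}-\cU_n^\ep$ and its scaled derivatives are $O(\ep^n)$, we get (iii) with $M+1$ in place of $M$.
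\end{proof}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Apply (iii) with a large order $m$. In the variables $(p,z,t)$, the difference $w^\ep-\cU_m^\ep$ is $O(\ep^{m-2l-2})$ in $C^{l+1}$. The curve $\Phi$ stays away from $S$ except near $\xi=0$, and $\nabla H(\Phi(0))\cdot\Phi'(0)>0$. Hence the sets $\{w^\ep\in S\}$ and $\{\cU^\ep_m\in S\}$ are smooth graphs close to $z=\theta_0$, and their heights in $z$ differ by $O(\ep^n)$ in $C^l$ if $m$ is large.

For bounded $z$, the function $\cU_m^\ep$ is smooth in $(p,z,t)$ and in finitely many small parameters $\ep^\alpha L^i$ with $\alpha>0$. By the implicit function theorem, the second graph is smooth in $(p,t)$ and in these parameters. Taylor's formula now gives (i), with $\eta_0=\theta_0$ and
\[
\eta_1=\theta_1-\frac{\nabla H(\Phi(0))\cdot U_1(p,0,t)}{\nabla H(\Phi(0))\cdot\Phi'(0)}.
\]
The function $U_1$ is independent of $L$; see \eqref{eq:U1}.

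It follows that $w^\ep=\Phi(\psi/\ep)+O(\ep)$ near $\Gamma(t)$, where $\psi:=\rho-\ep\eta^\ep$. The function $\psi$ is bounded in $C^2$, vanishes exactly on $\Gamma^\ep(t)$, and satisfies $|\nabla\psi|=K+O(\ep)$. Thus $\psi=Kd^\ep+O(\ep|d^\ep|+|d^\ep|^2)$. In a small fixed tube this gives, for some $c>0$,
\begin{equation}\label{eq:dist}
|\Phi(\psi/\ep)-\Phi(Kd^\ep/\ep)|\le Ce^{-c|d^\ep|/\ep}\big(|d^\ep|+|d^\ep|^2/\ep\big)\le C\ep.
\end{equation}
Outside that tube, both functions in (ii) are $e_\pm+O(\ep)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rough} and Proposition \ref{pr:lip}}

\begin{proof}[Proof of Theorem \ref{th:rough}]
Let $\Sigma:\R\to S$ be a smooth regular parametrization. Since $\iota$ is transversal to $S$, near $\Gamma_0$ we have $w_0=\Sigma(r(x))+m(x)\iota$ with $r,m\in C^{1,\varkappa}$. On $\Gamma_0$ we have $m=0$ and $\partial_\rho m>0$. For $p_0\in\Gamma_0$ put
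\[
\tilde w_0(x):=\Sigma\big(r(p_0)+\nabla r(p_0)\cdot(x-p_0)\big)+\partial_\rho m(p_0)\,\rho(x,0)\,\iota.
\]
Then $|w_0-\tilde w_0|\le C|x-p_0|^{1+\varkappa}$. For $\delta\in[0,1]$ let $w^\pm$ be the solutions with initial values $\tilde w_0\pm\ep\delta\iota$, multiplied by a fixed cut-off function supported near $\Gamma_0$. These data depend smoothly on $(p_0,r(p_0),\nabla r(p_0),\partial_\rho m(p_0),\delta)$, which ranges over a compact set, and $b=O(\delta)$. Fix a large $M$. Lemma \ref{lm:gen} with $n=1$ gives, uniformly in $p_0$ and $\delta$,
\[
w^\pm=\Phi(\rho/\ep-z_*)+O(\delta+\ep L^2)\qquad\text{for }t=Mt^\ep,\ |\rho|\le\ep L^2.
\]

Take $R=C_1L$ with $C_1$ large. Then take $\delta=C_2\ep^\varkappa L^{1+\varkappa}$ with $C_2$ so large that $w^-\preceq w^\ep\preceq w^+$ for $t=0$ and $|x-p_0|\le2\ep R$. By Lemma \ref{lm:local}, these inequalities hold up to $O(\ep)$ for $t=Mt^\ep$ and $|x-p_0|\le\ep R$. As $p_0$ varies, these balls cover the region not reached by Lemma \ref{lm:outer}, and outside them $\cU_0^\ep=e_\pm+O(\ep)$. Hence $w^\ep-\cU_0^\ep=O(\delta)$ on $\overline\Omega$ at $t=Mt^\ep$.

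Now use the inner expansion with $\theta_0(\cdot,0)=z_*$ and $\theta_\alpha(\cdot,0)=0$ for $\alpha>0$. For it, $\cU_3^\ep-\cU_0^\ep$ and its scaled derivatives are $O(\ep)$. Lemma \ref{lm:stable} gives
\[
|w^\ep-\cU_0^\ep|+\ep|\nabla(w^\ep-\cU_0^\ep)|\le C\delta\qquad\text{for }(M+1)t^\ep\le t\le T.
\]
The assertions on $\eta^\ep$ follow from the implicit function theorem. In particular, $d^\ep$ differs by $O(\ep\delta)$ from the signed distance to $\{\rho=\ep\theta_0\}$. The remaining bound follows from \eqref{eq:dist}, applied to this hypersurface.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lip}]
Take $w_0=e_*+(\rho+|\rho|/2)\varphi$, where $\rho=\rho(x,0)$ is truncated at small levels $\pm r$. Assumption 2 holds, and $e_-\preceq w^\ep\preceq e_+$. Let $G$ solve
\[
G_\sigma=\min(D_1,D_2)\,G_{zz},\qquad G(z,0)=\br z-1\le|z|.
\]
It is even and convex in $z$, and $G(z,\sigma)\ge G(0,\sigma)\nearrow\infty$ as $\sigma\to\infty$. Put $w^-:=e_*+\ep e^\sigma(z+G/2)\varphi$.

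Given $A>0$, fix $\tau$ with $G(0,\tau\min h)\ge2A+2$. By \eqref{eq:fast} and convexity, $\cN[w^-]\preceq\ep^{3/2}\iota$ for $|z|\le L^4$ and $t\le\tau\ep^2$. Lemma \ref{lm:local} with $R=L^2$ gives
\[
w^\ep(x,\tau\ep^2)\succeq e_*+e^{\tau h(x)}\big(\rho(x,0)+\ep A\big)\varphi\qquad\text{for }|\rho|\le\ep L^3.
\]
The right-hand side is a datum as in Lemma \ref{lm:gen}, with $b=-A$. By that lemma and Lemma \ref{lm:local}, for any large $M'$,
\[
w^\ep\succeq\Phi(A-z_*)-o(1)\iota\qquad\text{on }\Gamma(t),\quad t=\tau\ep^2+M't^\ep.
\]
Since $A$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Lemmas \ref{lm:inner}--\ref{lm:outer}}

\begin{proof}[Proof of Lemma \ref{lm:inner}]
By \eqref{eq:slow}, the equation for $U$ and $\theta$ is
\begin{equation}\label{eq:U}
\begin{split}
DU_{\xi\xi}+F(U)=\ep BU_\xi+\ep^2\big\{&\cT U-(\cT\theta)U_\xi\\
&+K^{-2}D\big(2\nabla\theta\cdot\nabla U_\xi-|\nabla\theta|^2U_{\xi\xi}\big)\big\}.
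\end{split}
\end{equation}
Here $\cT\theta$ is a diagonal matrix, $\cT$ and $\nabla$ act at fixed $\xi$, and the coefficients are evaluated at $\rho=\ep(\xi+\theta)$. The terms of order $\ep$ give
\begin{equation}\label{eq:U1}
\cL U_1=B^0\Phi'.
\end{equation}
The solvability condition is $\rho_t=\overline D\,\nabla\cdot(k\nabla\rho)$ on $\Gamma(t)$. This is \eqref{eq:law}, because $\rho_t=-K\mathcal V$ and $\nabla\cdot(k\nabla\rho)=kK\,{\rm div}\,{\bf n}+\partial_{\bf n}(kK)$ there. So Lemma \ref{lm:wave}\,(a) determines $U_1$.

The set $\{0,1\}\cup(2+\cI)$ is closed under addition. By induction, for $\alpha$ outside this set the equation of order $\ep^\alpha$ is $\cL U_\alpha=0$, so that $U_\alpha=0$. For $\alpha\in\cI$, the equation of order $\ep^{2+\alpha}$ has the form
\[
\cL U_{2+\alpha}=(\theta_\alpha B^1-\cT^0\theta_\alpha)\Phi'+\omega_\alpha(p,t)D\Phi''+g_\alpha.
\]
Here $\omega_\alpha$ is scalar. The term $g_\alpha$ decays exponentially and involves only $\Phi$, $U_1$, and the $\theta_{\alpha'}$ and $U_{2+\alpha'}$ with $\alpha'<\alpha$. Since $\cL(\xi\Phi')=2D\Phi''$, we have $\br{D\Phi'',\Psi}=0$. The solvability condition is therefore
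\[
\cP\theta_\alpha=f_\alpha:=h\br{g_\alpha,\Psi}.
\]
In particular,
\begin{equation}\label{eq:f0}
f_0=h\,\br{B^0\partial_\xi U_1+\xi B^1\Phi'-\cQ(U_1,U_1),\Psi}.
\end{equation}
The operator $\cP$ is linear and uniformly parabolic on a closed manifold. So $\theta_\alpha$ exists on $[0,T]$ and is determined by its initial value, and Lemma \ref{lm:wave}\,(a) then gives $U_{2+\alpha}$. Both steps preserve polynomial dependence on $L$.

For the truncated sums, all terms of order at most $n$ in \eqref{eq:U} cancel. Each remaining term, including the Taylor remainders of the coefficients, is bounded by $\ep^\alpha L^C\br\xi^C$ with $\alpha>n$, times an exponentially decaying function of $\xi$. The same holds for derivatives. The error from the cut-off is exponentially small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:local}]
By \eqref{eq:coop}, $y=w^+-w^-$ satisfies
\[
\ep^2h^{-1}\big(y_t-D\nabla\cdot(k\nabla y)\big)-Ay\succeq-\delta\iota,
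\]
where $A$ is bounded and has nonpositive off-diagonal entries. Let $\tilde d\ge0$ be smooth and equal to ${\rm dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. The function
\[
\omega:=\exp\big(\br{(x-x_0)/\ep}+e^{-\tilde d/\ep}\big)
\]
satisfies $\partial_\nu\omega\ge0$ on $\partial\Omega$ and $\ep^2|\nabla\cdot(k\nabla\omega)|\le C\omega$. Also $\omega\ge e^{2R}$ on $|x-x_0|=2\ep R$. For large $\Lambda$ the maximum principle gives
\[
y+e^{\Lambda(t-t_0)/\ep^2}\big(\delta+2B_0e^{-2R}\omega\big)\iota\succeq0.
\]
It remains to note that $\omega\le e^{R+2}$ for $|x-x_0|\le\ep R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:stable}]
Regard $\cU=\cU^\ep_n$ as a function of $(p,z,t)$, $z\in\R$. It is bounded in $C^2$, and $\cU-\Phi(z-\theta_0)\to0$ in $C^1$, uniformly. With $\gamma_1>0$ and $A\ge1$ to be chosen, put
\[
q(t):=\delta\big(e^{-\gamma_1(t-t_1)/\ep^2}+\ep^2Ae^{A(t-t_1)}\big),\qquad
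\lambda(t):=\frac{C_0\max h}{\ep^2}\int_{t_1}^tq,
\]
\[
w^\pm:=\cU(p,z\pm\lambda,t)\pm q\,\chi(z\pm\lambda-\theta_0).
\]
Then $\ep^2\dot q\ge-\gamma_1q$ and $\ep^2(\lambda+\delta)\le Cq/A$, where $C$ depends on $\gamma_1$ but not on $A$.

Suppose $\lambda,q\le1$. Then $w^\pm$ are constant in $x$ near $\partial\Omega$. In \eqref{eq:slow}, a translation of $z$ by $\lambda$ changes $\ep B$ and $\ep^2\cT$ by $O(\ep^2\lambda)$. Moreover $\cN[\cU]=O(\ep^2\delta)$. Hence
\[
\pm\cN[w^\pm]=\ep^2h^{-1}\big(\dot\lambda\,\Phi'+\dot q\,\chi\big)-q\,\cL\chi
+q\big(o(1)+O(q)\big)+O\big(\ep^2(\lambda+\delta)\big),
\]
where $\Phi'$, $\chi$ and $\cL\chi$ are evaluated at $z\pm\lambda-\theta_0$. By Lemma \ref{lm:wave}\,(b),
\[
\pm\cN[w^\pm]\succeq q\big(1-\gamma_1\sup|\chi|/\min h-o(1)-Cq-C/A\big)\iota.
\]
Choose $\gamma_1$ small, then $A$ large, and then $\delta_0$ so small that $q$ and $\lambda$ are small on $[t_1,T]$. Then $\pm\cN[w^\pm]\succeq0$. The inequalities $w^-\preceq w^\ep\preceq w^+$ hold at $t_1$, and hence on $[t_1,T]$. This gives $|w^\ep-\cU|\le C\delta$.

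In the variables $(x/\ep,t/\ep^2)$, the difference $w^\ep-\cU$ solves a linear parabolic system with the Neumann condition. For $t\ge t_1+\ep^2/2$ its coefficients are bounded in every $C^l$, and its right-hand side is $O(\delta)$ in every $C^l$. Local Schauder estimates give the bounds on the derivatives.
\end{proof}

In the next two proofs we use the following identity. Since $S$ is invariant,
\begin{equation}\label{eq:H}
\nabla H\cdot F=m_1H
\end{equation}
with $m_1$ smooth. Differentiating at $e_*$ in the direction $\varphi$ gives $m_1(e_*)=1$.

\begin{proof}[Proof of Lemma \ref{lm:outer}]
Fix a small $\delta_1>0$. For $\zeta\in w_0(\overline\Omega)$ and small $r>0$, consider the two problems
\begin{equation}\label{eq:pert}
\dot y^\pm=F(y^\pm)\pm r\iota,\qquad y^\pm(0)=\zeta\pm r\iota.
\end{equation}
We claim that there is $C_1$ with the following property. If ${\rm dist}(\zeta,S)\ge C_1r$, then $y^\pm$ stay in a fixed bounded set, and for $\sigma\ge C_1|\log r|$ they lie within $\delta_1/2$ of the sink that attracts $\zeta$.

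By compactness it suffices to treat $\zeta$ near a given point $\zeta_0$. If $\zeta_0\notin S$, the claim follows from continuous dependence and the linear stability of the sinks. Let $\zeta_0\in S$, and let $G$ be a local defining function of the unstable manifold of $e_*$. Then $\nabla G\cdot F=m_2G$ with $m_2(e_*)=-\beta$. At a fixed time, $y=y^\pm$ lies in a small box $\{|H|<\delta_2,\ |G|<\delta_2\}$. The unperturbed flow is a local diffeomorphism that preserves $S$. So if $C_1$ is large, at that time $H(y)$ has the sign of $H(\zeta)$, and $|H(y)|/r$ is large. By \eqref{eq:H}, inside the box
\[
\frac{d}{d\sigma}|H(y)|\ge\tfrac12|H(y)|-Cr\ge\tfrac14|H(y)|,
\]
and $y$ cannot leave through the sides $|G|=\delta_2$. Within a time $4|\log r|$ it therefore reaches one of the sides $|H|=\delta_2$. That side is a compact subset of the basin containing $\zeta$, so the claim follows from the first case.

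Now let $R=C_2L$, $r=C_3\ep R$ and $\zeta=w_0(x_0)$, where $d(x_0,0)\ge C_1r/A_0$. The case $d<0$ is the same. On the ball $|x-x_0|\le2\ep R$, both $w_0$ and $h$ vary by $O(\ep R)$. If $C_3$ is large, $y^\pm(h(x_0)t/\ep^2)$ are a supersolution and a subsolution there, and they enclose $w_0$ at $t=0$. Put $M_0=C_1/\min h$. For large $C_2$, Lemma \ref{lm:local} gives $|w^\ep-e_+|\le\delta_1$ for $t=M_0t^\ep$ and $|x-x_0|\le\ep R$.

By Lemma \ref{lm:wave}\,(b), the functions $e_+\pm\delta_1e^{-\gamma_1(t-M_0t^\ep)/\ep^2}\chi_+$ are a supersolution and a subsolution if $\gamma_1$ and $\delta_1$ are small. A second use of Lemma \ref{lm:local} gives
\[
|w^\ep(x_0,Mt^\ep)-e_+|\le C\ep^{\gamma_1(M-M_0)}+\Lambda\ep^{C_2/2-\Lambda M}.
\]
Choose first $M$ and then $C_2$ large.
\end{proof}

\subsection{Proof of Lemma \ref{lm:gen}}

An additional parameter enters the argument exactly as $p$ does, except that the equation contains no derivatives with respect to it. The last assertion of the lemma therefore needs no separate proof, and we omit the parameter.

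\medskip\noindent
{\bf Step 1: the approach to the saddle.}
We solve \eqref{eq:fastformal} by a series $\sum_{j\ge0}\ep^jY_j(p,z,\sigma)$ whose value at $\sigma=0$ is the Taylor series of $(w_0+\ep w_1)(p,\ep z)$. Thus $\partial_\sigma Y_0=F(Y_0)$ with $Y_0|_{\sigma=0}=w_0(p)\in S$, and
\begin{equation}\label{eq:Y}
\big(\partial_\sigma-D\partial_z^2-F'(Y_0)\big)Y_j=\sum_{0<i<j}\cQ(Y_i,Y_{j-i})+\sum_{i=1}^j\cB_iY_{j-i}\qquad(j\ge1).
\end{equation}
We take $Y_j$ to be a polynomial in $z$ of degree at most $j$. Its coefficients solve linear ODEs, which we treat from the highest degree downwards.

Let $\cE_j$ be the class of smooth functions $f(p,z,\sigma)$, polynomial in $z$, with an expansion $\sum_\alpha e^{(j-\alpha)\sigma}P_\alpha$ as $\sigma\to\infty$. This means that the $P_\alpha$ are polynomials in $(z,\sigma)$, smooth in $p$, and that for every $J$ each derivative of each $z$-coefficient of $f-\sum_{\alpha\le J}e^{(j-\alpha)\sigma}P_\alpha$ is $O(e^{(j-J)\sigma})$. We have
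\[
\cQ(\cE_i,\cE_j)\subset\cE_{i+j},\qquad\cB_i\cE_j\subset\cE_j\subset\cE_{j+1}.
\]

\emph{We claim that $Y_j\in\cE_j$.} A smooth vector field on a line can be smoothly linearized at a hyperbolic zero. Hence, for large $\sigma$, $Y_0=\varsigma(e^{-\beta\sigma}r(p))$, where $\varsigma$ is a smooth parametrization of $S$ near $\varsigma(0)=e_*$ and $r$ is smooth. So $Y_0\in\cE_0$, and each derivative of $Y_0-e_*$ is $O(e^{-\beta\sigma})$.

For $j\ge1$ it suffices, by induction, to show that a smooth solution $y(p,\sigma)$ of $y_\sigma=F'(Y_0)y+g$ belongs to $\cE_j$ if $g$ does. Say that a function has precision $\lambda$ if it is a finite sum of terms $e^{(j-\alpha)\sigma}P_\alpha$ plus a remainder whose derivatives are all $O(e^{\lambda\sigma})$. By Gronwall's inequality $y$ has some precision $\lambda$, and we may take $\lambda\notin\Z\cup(\Z-\beta)$. Since $\beta>1$, the function
\[
y_\sigma-A_*y=(F'(Y_0)-A_*)y+g
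\]
has precision $\lambda-1$. Diagonalize $A_*$ and integrate the finite sum explicitly. Integrate the remainder from $0$ or from $+\infty$, according as the eigenvalue is smaller or larger than $\lambda-1$. The homogeneous solutions have the admissible exponents $1=j-(j-1)$ and $-\beta=j-(j+\beta)$. So $y$ has precision $\lambda-1$, and iteration proves the claim.

Denote the terms of the expansion of $Y_j$ by $T_{j,\alpha}=e^{(j-\alpha)\sigma}P_{j,\alpha}$, and let $T_{j,\alpha}=0$ if $j<0$ or $\alpha\notin\cI$. Then $T_{0,0}=e_*$, and for $(j,\alpha)\ne(0,0)$
\begin{equation}\label{eq:T}
(\partial_\sigma-D\partial_z^2-A_*)T_{j,\alpha}
=\sideset{}{'}\sum_{j',\alpha'}\cQ(T_{j',\alpha'},T_{j-j',\alpha-\alpha'})+\sum_{i\ge1}\cB_iT_{j-i,\alpha-i}.
\end{equation}
The prime means that terms containing $T_{0,0}$ are omitted.

Since $\cB_1Y_0=0$, we have $\partial_\sigma Y_1=F'(Y_0)Y_1$, with initial value $z\partial_\rho w_0+w_1$. Hence $(\partial_\sigma+1-A_*)P_{1,0}=0$. The polynomial solutions of this equation are the multiples of $\varphi$ independent of $\sigma$. Differentiating \eqref{eq:H} gives
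\[
\partial_\sigma\big(\nabla H(Y_0)\cdot Y_1\big)=m_1(Y_0)\,\nabla H(Y_0)\cdot Y_1,\qquad m_1(Y_0)=1+O(e^{-\beta\sigma}).
\]
So $e^{-\sigma}\nabla H(Y_0)\cdot Y_1$ tends to a positive multiple of its initial value. It follows that
\begin{equation}\label{eq:P10}
P_{1,0}=c(p)(z-b(p))\varphi,
\end{equation}
with $c$ smooth and positive and $b$ as in \eqref{eq:b}. Comparing \eqref{eq:T} with \eqref{eq:Q} and using (P), we get $P_{j,0}=c^jQ_j(z-b)$ for all $j$.

\medskip\noindent
{\bf Step 2: the birth of the layer.}
Put $\sigma=s+L$, also in the coefficients of the $\cB_i$. Since $\ep=e^{-L}$,
\begin{equation}\label{eq:swap}
\ep^jT_{j,\alpha}=\ep^\alpha e^{(j-\alpha)s}P_{j,\alpha}(p,z,s+L).
\end{equation}
We therefore define the formal series
\[
\hat W_\alpha:=\sum_{j\ge0}e^{(j-\alpha)s}P_{j,\alpha}(p,z,s+L).
\]
By Step 1, $\hat W_0$ is the expansion of the function $W_0$ in \eqref{eq:W0}. All terms of \eqref{eq:T} carry the same exponent $j-\alpha$. Hence, for every value of the parameter $L$, the $\hat W_\alpha$ formally solve
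\begin{equation}\label{eq:Wa}
\cM W_\alpha=\sum_{0<\alpha'<\alpha}\cQ(W_{\alpha'},W_{\alpha-\alpha'})+\sum_{i\ge1}\cB_iW_{\alpha-i}\qquad(\alpha>0).
\end{equation}

For fixed $\alpha$, the degree of $P_{j,\alpha}$ in $\sigma$ is bounded independently of $j$. We see this by induction on $\alpha$. On the right of \eqref{eq:T}, a term with second index $\alpha$ has first index less than $j$ and is paired with some $P_{j',0}$, which has degree zero. All other terms have bounded degree by the induction hypothesis. For $j>\alpha+1$, solving \eqref{eq:T} does not raise the degree, by (P).

Thus $\hat W_\alpha$ is a polynomial in $L$. We apply Theorem \ref{th:linear}\,(a) to each power of $L$, by induction on $\alpha$. This gives tempered solutions $W_\alpha\sim\hat W_\alpha$ of \eqref{eq:Wa} that are polynomials in $L$.

\medskip\noindent
{\bf Step 3: the choice of the inner expansion.}
Take any inner expansion with $\theta_0(\cdot,0)=z_*+b$ and write it in the variables $(p,z,s)$. The time $t$ equals $\ep^2\sigma$ times a smooth function of $(p,\ep z,\ep^2\sigma)$. So Taylor expansion gives a series $\sum\ep^\alpha V_\alpha$, in which $V_\alpha$ is a polynomial in $(s,L)$ whose coefficients have bounded derivatives. With $\xi_0=z-z_*-b$,
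\begin{equation}\label{eq:V}
V_0=\Phi(\xi_0),\qquad V_\alpha=-\theta_\alpha(p,0)\Phi'(\xi_0)+\widetilde V_\alpha\quad(\alpha>0).
\end{equation}
By Lemma \ref{lm:inner}, $\widetilde V_\alpha$ is determined by the $\theta_{\alpha'}(\cdot,0)$ with $\alpha'<\alpha$. For example, $\widetilde V_1=U_1(p,\xi_0,0)$. We have only changed variables in a formal solution, so the series solves \eqref{eq:fastformal}. In other words, the $V_\alpha$ satisfy \eqref{eq:Wa} with $F'(V_0)$ in place of $F'(W_0)$.

We now choose the $\theta_\alpha(\cdot,0)$ so that
\begin{equation}\label{eq:match}
W_\alpha-V_\alpha\ \text{ is a polynomial in $L$ with transient coefficients.}
\end{equation}
For $\alpha=0$ this holds by Theorem \ref{th:eternal}. Suppose that it holds for all $\alpha'<\alpha$, and provisionally set $\theta_\alpha(\cdot,0)=0$. Subtract the two versions of \eqref{eq:Wa}. Each term of $\cM(W_\alpha-\widetilde V_\alpha)$ is then a derivative of some $W_{\alpha'}-V_{\alpha'}$ with $\alpha'<\alpha$, multiplied by a function whose derivatives grow at most polynomially for $s\ge0$. So it is transient. By Theorem \ref{th:linear}\,(b), $W_\alpha-\widetilde V_\alpha-a\Phi'(\xi_0)$ is transient for some smooth $a$, polynomial in $L$. Setting $\theta_\alpha(\cdot,0):=-a$ gives \eqref{eq:match}.

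\medskip\noindent
{\bf Step 4: the error estimate.}
Fix $M\ge(1+(n+1)/\gamma)/\min h$. For a large integer $m$ put
\[
Y^{(m)}:=\sum_{j\le m}\ep^jY_j,\qquad W^{(m)}:=\sum_{\alpha\le m}\ep^\alpha W_\alpha.
\]
We work in the region $|z|\le L^3$, $t\le Mt^\ep$. There the following bounds hold, also for all derivatives in $(p,z,\sigma)$:
\[
\begin{array}{ll}
\ep^jY_j=O(\ep^{j/2}L^C)&\text{for }\sigma\le L/2+1,\\[3pt]
\ep^\alpha W_\alpha=O(\ep^{\alpha/2}L^C)&\text{for }\sigma\ge L/2-1.
\end{array}
\]
The first follows from $Y_j\in\cE_j$. The second follows from $W_\alpha\sim\hat W_\alpha$ when $s\le0$, and from \eqref{eq:match} when $s\ge0$.

In their respective ranges of $\sigma$, the two sums are thus bounded by a constant $B_0$ \emph{independent of $m$}, once $\ep$ is small. When we insert them in \eqref{eq:fast}, the terms of order at most $m$ cancel. So $\cN[Y^{(m)}]$ and $\cN[W^{(m)}]$ are $O(\ep^{m/2})$. For $|\sigma-L/2|\le1$, the expansions of $Y_j$ and $W_\alpha$ together with \eqref{eq:swap} show that both sums equal
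\[
\sum_{j\le m}\sum_{\alpha\le m}\ep^jT_{j,\alpha}+O(\ep^{m/2}L^C).
\]
Finally, $Y^{(m)}-w^\ep=O(\ep^m)$ at $t=0$.

Let $|\rho(x_0,Mt^\ep)|\le\ep L^2$, and put $t_0=t^\ep/(2h(x_0))$. On the ball $|x-x_0|\le4\ep L^2$ we have $\sigma=L/2+o(1)$ at time $t_0$. Apply Lemma \ref{lm:local} in both directions, first to $w^\ep$ and $Y^{(m)}$ on $[0,t_0]$ with $R=2L^2$, and then to $w^\ep$ and $W^{(m)}$ on $[t_0,Mt^\ep]$ with $R=L^2$. We obtain
\[
|w^\ep-W^{(m)}|(x_0,Mt^\ep)\le C\ep^{m/3-\Lambda M}.
\]
Since $\Lambda$ does not depend on $m$, this is $O(\ep^n)$ for large $m$.

At $t=Mt^\ep$ we have $\gamma s\ge(n+1)L$. So \eqref{eq:match} and Taylor's formula give
\[
W^{(m)}=\sum_{\alpha\le m}\ep^\alpha V_\alpha+O(\ep^n)=\cU_n^\ep+O(\ep^n).
\]
This proves the estimate in the lemma.

\medskip\noindent
{\bf Step 5: the coefficient $\theta_1$.}
The smallest positive element of $\cI$ is $1$, and $\beta\ne1$. So \eqref{eq:T} and (P) give $P_{0,1}=P_{1,1}=0$. By \eqref{eq:B1} and \eqref{eq:P10},
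\[
(\partial_\sigma+1-A_*-D\partial_z^2)P_{2,1}=c\,(2h_1\sigma D-B^0)\varphi.
\]
The degree of $P_{2,1}$ in $z$ is at most two. Hence $P_{2,1}=(c_2z^2+c_1z)\varphi+\pi(\sigma)$, where $c_1,c_2$ depend only on $p$ and the polynomial $\pi$ satisfies
\begin{equation}\label{eq:pi}
(\partial_\sigma+1-A_*)\pi=2c_2D\varphi+c\,(2h_1\sigma D-B^0)\varphi.
\end{equation}
Differentiating twice shows that $\pi''$ is a multiple of $\varphi$. Differentiating once and pairing with $\varphi^*$ then gives $\pi''=2h_1D_*c\,\varphi$.

Now $\cM W_1=\cB_1W_0$ is affine in $L$. So $\partial_L^2W_1$ and $2h_1D_*\partial_zW_0$ both solve $\cM y=0$. Their expansions begin with the same term $2h_1D_*c\,e^s\varphi$, and by (P) all later terms agree. By the uniqueness in Theorem \ref{th:linear}\,(a),
\[
\partial_L^2W_1=2h_1D_*\,\partial_zW_0.
\]
Letting $s\to\infty$ and using \eqref{eq:V} and \eqref{eq:match}, we find $\partial_L^2\theta_1(\cdot,0)=-2h_1D_*$. The source term $f_1$ is determined by $\theta_0$ and so is independent of $L$. Hence $\theta_1$ has degree at most two in $L$, and \eqref{eq:theta1} holds. \qed

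\begin{remark}\label{rm:log}
Suppose $\partial_{\bf n}h\equiv0$ on $\Gamma_0$. Then $\cM\partial_LW_1=0$, and the same argument applied to \eqref{eq:pi} gives
\[
\theta_{11}(\cdot,0)=\varphi^*\cdot B^0\varphi-2D_*c_2/c.
\]
Replacing $w_0(p,\rho)$ by $w_0(p,\rho+\lambda\rho^2)$ near $\Gamma_0$ leaves $Y_0$ and $Y_1$ unchanged and replaces $c_2$ by $c_2+\lambda c$. So, for all but at most one value of $\lambda$, the expansion of the interface contains a nonzero term of order $\ep^2L$. Pure powers of $\ep$ are thus insufficient even in a homogeneous medium.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the results on the eternal solution}\label{sc:proof-eternal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Weighted estimates and proof of Lemma \ref{lm:wave}}

Call a smooth weight $\omega(z)>0$ \emph{slow} if $|\omega'|+|\omega''|+|\omega'''|\le\delta_*\omega$, where $\delta_*\le1$ is a small fixed constant. Put $\|y\|_\omega=\sup|y|/\omega$. The weights $\br{\delta z}^q$ and $1/\cosh(\delta z)$ are slow if $\delta$ is small. We write $\|\cdot\|_q$ for the norm given by the first of these, with $\delta=\delta(q)$.

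Let $y_s=Dy_{zz}+A(z,s)y+g$, where $|A|\le A_1$ and $y$ grows at most polynomially. Since $\omega''\le\omega$, the maximum principle and Gronwall's inequality give
\begin{equation}\label{eq:crude}
\|y(s)\|_q\le e^{\Lambda_1(s-s_0)}\|y(s_0)\|_q+\int_{s_0}^se^{\Lambda_1(s-s')}\|g(s')\|_q\,ds',
\end{equation}
where $\Lambda_1=A_1+\max(D_1,D_2)$ is \emph{independent of $q$}.

Next, for every slow weight and every $y$ with $y/\omega$ bounded and uniformly continuous,
\begin{equation}\label{eq:semigroup}
\|e^{s\cL}y-\br{y,\Psi}\Phi'\|_\omega\le C_\omega e^{-2\gamma s}\|y\|_\omega\qquad(s\ge0).
\end{equation}
Indeed,
\[
\omega^{-1}\cL\omega=\cL+2(\omega'/\omega)D\partial_z+(\omega''/\omega)D
\]
is a perturbation of the sectorial operator $\cL$ of relative size $O(\delta_*)$. By (S), for small $\delta_*$ its spectrum in ${\rm Re}\,\lambda\ge-2\gamma$ consists of one simple eigenvalue. This eigenvalue is $0$, with eigenfunction $\Phi'/\omega$ and adjoint eigenfunction $\omega\Psi$. This proves \eqref{eq:semigroup}.

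\begin{proof}[Proof of Lemma \ref{lm:wave}]
(a) Put $U=-\int_0^\infty e^{s\cL}g\,ds$ and use \eqref{eq:semigroup} with $\omega=1/\cosh(\delta z)$. The derivatives in $z$ decay by the equation, and derivatives in parameters commute with the formula. Uniqueness follows from (S).

(b) The matrices $F'(e_\pm)$ are triangular, with negative diagonal entries. For large $a$, direct computation gives $F'(e_-)(-a,1)\ll0$ and $F'(e_+)(-1,a)\ll0$. Let $\chi_-$ and $\chi_+$ be large multiples of these two vectors, and let $\chi$ interpolate between them. Then $-\cL\chi\succeq\iota$ for large $|z|$. On the remaining compact set, use $\Phi'\gg0$ and take $C_0$ large.
\end{proof}

\subsection{Proof of Theorems \ref{th:eternal} and \ref{th:linear}}

\begin{proof}[Proof of Theorem \ref{th:eternal}]
\emph{Existence and uniqueness.}
Let $\widetilde F$ be a bounded, globally Lipschitz map equal to $F$ on the rectangle $\{e_-\preceq w\preceq e_+\}$. Let $\Lambda_1$ correspond to its Lipschitz constant. Fix $J>\Lambda_1$ and put $W^J=\sum_{j\le J}e^{js}Q_j$. Since $\deg Q_j\le j$, there is $\delta>0$ such that, where $e^s\br z\le\delta$, the function $W^J$ lies in the rectangle and $\partial_zW^J\gg0$. Moreover
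\[
|W^J_s-DW^J_{zz}-\widetilde F(W^J)|\le C(e^s\br z)^{J+1}\qquad(z\in\R,\ s\le0).
\]
Where $e^s\br z\le\delta$, this follows from \eqref{eq:Q}. Elsewhere each term on the left is $O((e^s\br z)^J)$.

For very negative $s_0$, let $W_{s_0}$ solve \eqref{eq:1d} for $s\ge s_0$ with the following initial value: $W^J(\cdot,s_0)$ on the interval $e^{s_0}\br z\le\delta$, extended continuously by constants. By comparison, $W_{s_0}$ lies in the rectangle and is nondecreasing in $z$ for the order $\preceq$. Its initial value differs from $W^J$ by $O((e^{s_0}\br z)^{J+1})$. So \eqref{eq:crude} gives
\[
\|W_{s_0}(s)-W^J(s)\|_{J+1}\le Ce^{(J+1)s}\qquad(s_0\le s\le0),
\]
with $C$ independent of $s_0$. Along a sequence $s_0\to-\infty$ we obtain a monotone eternal solution $W$ with the same bound.

By \eqref{eq:crude}, two solutions in the rectangle coincide if their difference is $O(e^{Js})$ in some norm $\|\cdot\|_q$ as $s\to-\infty$. Hence $W$ is unique and independent of $J$. All derivatives of $W$ are bounded, and interior parabolic estimates give the required bounds on the derivatives of $W-W^J$.

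\emph{Convergence.}
We follow the method of \cite{FM}. Put $q=\delta e^{-\gamma_1(s-s_1)}$ and $\lambda=C_0\int_{s_1}^sq$. By Lemma \ref{lm:wave}\,(b), the functions $(\Phi\pm q\chi)(z+a\pm\lambda)$ are a supersolution and a subsolution of \eqref{eq:1d} if $\gamma_1$ and $\delta$ are small. Thus a solution $y$ in the rectangle with $y(\cdot,s_1)\preceq\Phi(\cdot+a)+\delta\iota$ satisfies
\begin{equation}\label{eq:FM}
y(\cdot,s)\preceq\Phi(\cdot+a+C_1\delta)+C_1\delta e^{-\gamma_1(s-s_1)}\iota\qquad(s\ge s_1).
\end{equation}
The corresponding lower bound also holds. In particular, every translate of $\Phi$ is Lyapunov stable in the supremum norm.

The limits $W(\pm\infty,s)$ solve $\dot w=F(w)$. For very negative $s$ we have $W(-1,s)\ll e_*\ll W(1,s)$, so these limits lie in $\Delta_\pm$ and tend to $e_\pm$. Hence \eqref{eq:FM} and its counterpart apply to $W$ for some large $s_1$, with suitable translates of $\Phi$. It follows that the $\omega$-limit set $\mathcal O$ of $W$ in the supremum norm is nonempty, compact and invariant, and lies between two translates of $\Phi$.

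Let $a$ be the least number with $y\preceq\Phi(\cdot+a)$ for all $y\in\mathcal O$. Suppose that $\Phi(\cdot+a)\notin\mathcal O$. Both components of $\Phi$ are positive. So \eqref{eq:coop}, invariance and the strong maximum principle give $y\ll\Phi(\cdot+a)$ for all $y\in\mathcal O$. Choose $R$ with $|\Phi'(z+a)|\le1/(2C_1)$ for $|z|\ge R-1$. By compactness, for small $\tau>0$ every $y\in\mathcal O$ satisfies $y\preceq\Phi(\cdot+a-\tau)$ on $[-R,R]$. Therefore
\[
y\preceq\Phi(\cdot+a-\tau)+\frac{\tau}{2C_1}\,\iota\qquad\text{on }\R.
\]
Now \eqref{eq:FM} and invariance give $y\preceq\Phi(\cdot+a-\tau/2)$ for all $y\in\mathcal O$. This contradicts the choice of $a$.

So $\Phi(\cdot+a)\in\mathcal O$, and by stability $W(\cdot,s)$ converges uniformly to $\Phi(\cdot-z_*)$, where $z_*:=-a$. We now use the theorem on stability with asymptotic phase \cite[Section 5.1]{H}. Under (S), it states that a solution starting close to $\Phi$ converges to a translate of $\Phi$, at any exponential rate smaller than the spectral gap. Hence $W-\Phi(\cdot-z_*)=O(e^{-\gamma s})$ uniformly. Interior estimates give the same bound for all derivatives.
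\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
The substitution $(z,s)\mapsto(z-b(p),s+\log c(p))$ preserves all the classes of functions involved. So we may assume $W_0=W$. Then $\cM$ is independent of $p$ and commutes with derivatives in $p$. Its coefficients have bounded derivatives, so derivatives in $(z,s)$ are controlled by interior estimates.

(a) Let $y^J$ be the partial sum of $\hat y$ over $j\le J$, where $J-\alpha>\Lambda_1$. Each derivative of $r^J:=g-\cM y^J$ is $O(e^{(J-\alpha)s}\br z^q)$ for $s\le0$. Let $E(s,s')$ be the evolution operator of $\cM$, and put
\[
y(s):=y^J(s)+\int_{-\infty}^sE(s,s')r^J(s')\,ds'.
\]
By \eqref{eq:crude}, the integral converges and is tempered, and each of its derivatives is $O(e^{(J-\alpha)s}\br z^q)$ for $s\le0$. By \eqref{eq:crude} again, a solution of $\cM y=0$ with such a bound vanishes. Hence $y$ is independent of $J$, satisfies $y\sim\hat y$, and is unique.

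(b) Translate so that $z_*=0$, and let $g=\cM y$. Then
\[
y_s=\cL y+\tilde g,\qquad\tilde g:=g+\big(F'(W)-F'(\Phi)\big)y.
\]
Fix a large $q$. The semigroup $e^{s\cL}$ is bounded in $\|\cdot\|_q$, and $F'(W)-F'(\Phi)=O(e^{-\gamma s})$ uniformly. By Gronwall's inequality $\|y(s)\|_q$ is bounded for $s\ge0$, so $\|\tilde g(s)\|_q\le Ce^{-\gamma s}\br s^q$. The variation of constants formula and \eqref{eq:semigroup} give
\[
\|y(s)-a\Phi'\|_q\le Ce^{-\gamma s}\br s^q,\qquad
a:=\br{y(0),\Psi}+\int_0^\infty\br{\tilde g(s),\Psi}\,ds.
\]
The same argument applies to each derivative of $y$ in $p$, so $a$ is smooth. Finally, $\cM(y-a\,\partial_zW)=g$, and $\partial_zW-\Phi'$ is transient. Interior estimates for $y-a\,\partial_zW$ give the bounds on the remaining derivatives. The function $a$ is unique because $a\Phi'$ is the limit of $y$ as $s\to\infty$.
\end{proof}

\end{document}
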